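# Classical optimality conditions and smooth optimal microstructures in two-scale topology optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi and Stefanelli derived a sharp-interface problem for the simultaneous design of an elastic body and of its periodic microstructure. They showed that minimizers, a priori only sets of finite perimeter, satisfy an integral optimality condition. We prove that in every dimension both interfaces are regular outside closed sets of dimension less than $n-1$, and that they satisfy pointwise curvature equations. In the plane we prove that the optimal microstructure has no singular points, for arbitrary anisotropic materials. The main tool is a decay estimate for planar elasticity with measurable coefficients of contrast $2$, valid for every anisotropy.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Let $\Gamma_D\neq\emptyset$ and $\Gamma_N$ be disjoint relatively open parts of $\partial\Omega$, and let $Y=\mathbb R^n/\mathbb Z^n$. We write $\varepsilon(u)$ for the symmetric gradient. An *elasticity tensor* is a symmetric positive definite linear map on symmetric matrices, extended by zero on skew matrices.

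Fix elasticity tensors $\mathbb C_1,\mathbb C_2$, numbers $c_H>0$, $0<V<|\Omega|$, $1<W<2$, and loads
$$g\in L^2(\Gamma_N;\mathbb R^n),\qquad f\in H^1\cap L^q(\Omega;\mathbb R^n)\quad\text{for some }q\in(n,\infty).$$
The optimality theorem of [AS] assumes $f,g\in H^1$. For $n\le3$ this implies our assumptions.

A design consists of $E\subset\Omega$ and $M\subset Y$. In the notation of [AS], $\varphi=\chi_E$ and $m=1+\chi_M$. The homogenized tensor is
$$\mathbb C^*_M\eta\cdot\eta=\min_{w\in H^1(Y;\mathbb R^n)}\int_Y(1+\chi_M)\,\mathbb C_1(\eta+\varepsilon(w))\cdot(\eta+\varepsilon(w)).$$
It satisfies $\mathbb C_1\le\mathbb C_M^*\le2\mathbb C_1$. We put $U^\eta(y)=\eta y+w^\eta(y)$, where $w^\eta$ is the minimizer with mean zero. With $\mathbb A_E=\chi_E\mathbb C^*_M+(1-\chi_E)\mathbb C_2$, the compliance is
$$\mathcal C(E,M)=\max_{v\in H^1,\ v|_{\Gamma_D}=0}\Big\{2\int_Ef\cdot v+2\int_{\Gamma_N}g\cdot v-\int_\Omega\mathbb A_E\varepsilon(v)\cdot\varepsilon(v)\Big\}.$$
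The maximizer $u$ is the displacement. The sharp-interface problem of [AS] is
$$\min\big\{\mathcal C(E,M)+c_HP(E;\Omega)+c_HP(M;Y):\ |E|\le V,\ |M|\le W-1\big\}.\tag{SMTO}$$
Here $P(M;Y)$ is the perimeter in the torus. We choose representatives whose boundaries are the supports of the perimeter measures.

### 1.2 Previous results

* **The two-scale problem.** Almi and Stefanelli [AS, Theorem 4.10] prove that minimizers satisfy an integral identity for inner variations, with two real multipliers. A single-scale version is in [BGHR]. I know of no regularity result for (SMTO).
* **Single-scale elasticity.** Arroyo-Rabasa [AR] proves $C^{1,\alpha}$ regularity of the interface outside an $\mathcal H^{n-1}$-null set. He assumes a bounded load independent of the design. He also assumes that the materials are well ordered, or that a relaxed problem satisfies a regularity hypothesis.
* **The scalar problem** of Ambrosio–Buttazzo [AB] and Lin [L]. The singular set has dimension less than $n-1$, by De Philippis–Figalli [DF] and Fusco–Julin [FJ]. Esposito–Fusco [EF] treat small contrast. Lamberti–Lemenant [LL] obtain full planar regularity up to contrast $4$. That number is also the threshold for exponent $1/2$ in the scalar Hölder estimate of Piccinini–Spagnolo [PS].

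### 1.3 New results

Superscripts $+$ and $-$ denote traces from inside and outside a set. We write $\nu$ for the outer normal and $\kappa$ for the sum of the principal curvatures, positive for balls.

**Theorem 1.** *Let $(E,M)$ solve (SMTO). There are relatively closed sets $\Sigma_E\subset\Omega\cap\partial E$ and $\Sigma_M\subset\partial M$ of Hausdorff dimension at most $n-1-\delta$ with the properties below. The number $\delta>0$ depends only on $n$ and the ellipticity bounds of $\mathbb C_1,\mathbb C_2$.*

*(a) $\Gamma_M=\partial M\setminus\Sigma_M$ is a $C^\infty$ hypersurface, and each $U^\eta$ is smooth up to it from both sides. $\Gamma_E=(\Omega\cap\partial E)\setminus\Sigma_E$ is locally $C^{1,\alpha}$ for some $\alpha>0$, and $u$ is $C^1$ up to it from both sides. If $f\in C^\infty(\Omega)$, then $\Gamma_E$ is $C^\infty$.*

*(b) There are $\lambda,\mu\ge0$ with $\lambda(V-|E|)=\mu(W-1-|M|)=0$ such that*
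$$c_H\kappa_E+\lambda+2f\cdot u=(\mathbb C_M^*-\mathbb C_2)\,\varepsilon(u)^+\cdot\varepsilon(u)^-\quad\text{on }\Gamma_E,\tag{1}$$
$$c_H\kappa_M(y)+\mu=\int_E\mathbb C_1e^+(x,y)\cdot e^-(x,y)\,dx\quad\text{for all }y\in\Gamma_M,\tag{2}$$
*where $e(x,y)=\varepsilon(U^\eta)(y)$ with $\eta=\varepsilon(u)(x)$.*

For nonsmooth $f$, equation (1) holds $\mathcal H^{n-1}$-a.e., with the trace of $f$ and the distributional mean curvature.

**Theorem 2.** *Let $n=2$ and let $(E,M)$ solve (SMTO). For arbitrary $\mathbb C_1,\mathbb C_2$ one has $\Sigma_M=\emptyset$. Thus $\partial M$ is a finite union of disjoint closed $C^\infty$ curves, and (2) holds at each of its points. If $\frac12\mathbb C_2\le\mathbb C^*_M\le2\mathbb C_2$, then also $\Sigma_E=\emptyset$.*

The model fixes the microscopic contrast at $2$ and leaves $\mathbb C_1$ arbitrary. A small-contrast argument with a threshold depending on $\mathbb C_1$ therefore does not suffice. We use the following estimate instead.

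**Theorem 3.** *Let $\mathbb C$ be any planar elasticity tensor. Let $\mathbb A$ be a measurable field of elasticity tensors on an open set $O\subset\mathbb R^2$ with $\mathbb C\le\mathbb A\le2\mathbb C$. If $u\in H^1_{\rm loc}(O;\mathbb R^2)$ and $\operatorname{div}(\mathbb A\varepsilon(u))\in L^2_{\rm loc}$, then at every $x\in O$*
$$\int_{B_r(x)}|\nabla u|^2=o(r)\qquad(r\to0).$$
*The statement is false if $2$ is replaced by any number larger than $169/64\approx2.64$.*

The proof of Theorem 1 adapts the scalar scheme of [L, FJ]. The main new work is Theorem 3. We do not decide whether $\Sigma_M$ is empty for $n=3$, or whether $\Sigma_E$ is empty in the plane for very soft $\mathbb C_2$. We do not study regularity at $\partial\Omega$.

## 2. Standard results used

**(F1)** (De Giorgi, Simons, Federer; see [M].) There are $\delta_0,C_0>0$, depending only on $n$, with the following property. Suppose $G$ minimizes perimeter in $B_1$ and $|(G\triangle H)\cap B_1|\le\delta_0$ for some half-space $H$. Then in $B_{1/2}$ the set $G$ is the subgraph of a function with $C^3$ norm at most $C_0$. The graph may miss $B_{1/2}$. Moreover, any perimeter minimizer has smooth boundary outside a closed set, which is empty for $n\le7$ and has dimension at most $n-8$ otherwise.

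**(F2)** (Tamanini [T].) Let $0<\alpha<1/2$. Suppose $P(E;B_r)\le P(F;B_r)+Cr^{n-1+2\alpha}$ for all small balls in an open set and all $F$ with $F\triangle E\Subset B_r$. Then $\partial E$ is $C^{1,\alpha}$ there, outside a closed set of the size stated in (F1).

**(F3)** Consider a two-phase elasticity system with right-hand side in $L^q$, $q>n$.

* Its solutions lie in $W^{1,p}_{\rm loc}$ for some $p\in(2,4)$ depending only on $n$ and the ellipticity bounds (Meyers' estimate).
* Near a $C^{1,\alpha}$ interface they are piecewise $C^{1,\alpha'}$ for some $\alpha'>0$, with local estimates [LN].
* Near a $C^{k,\alpha}$ interface, $k\ge2$, they are piecewise $C^{k,\alpha}$ if the right-hand side is piecewise smooth (Schauder theory).

**(F4)** (Coifman–Fefferman [CF].) Fourier multipliers that are $0$-homogeneous and smooth off the origin are bounded on $L^2(w)$ for each Muckenhoupt weight $w\in A_2$. The planar weights $|x|^{\pm1}$ and $|x_1x_2|^{\pm1/2}$ belong to $A_2$, in any linear coordinates.

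## 3. Proof of Theorem 1

### Step 1. Deformations

Let $T_t$ be the flow of $X\in C_c^\infty(\Omega;\mathbb R^n)$, and put $J_t=\det\nabla T_t$. By a change of variables, $\mathcal C(T_tF,M)$ is the maximum over $v$ of
$$2\int_F(f\circ T_t)\cdot v\,J_t+2\int_{\Gamma_N}g\cdot v-\int_\Omega\mathbb A_F\big(\nabla v(\nabla T_t)^{-1}\big)\cdot\big(\nabla v(\nabla T_t)^{-1}\big)J_t .$$
Since $f\in H^1$, the linear and quadratic forms are $C^1$ in $t$, with bounds independent of $F$. The quadratic form is uniformly coercive for small $t$.

Hence $t\mapsto\mathcal C(T_tF,M)$ is Lipschitz near $0$, uniformly in $F$. It is also differentiable, and its derivative is obtained by differentiating the forms at the fixed maximizer. The same statements hold for the cell problem and flows on $Y$.

### Step 2. A common comparison inequality

Put $\gamma=1-n/q$ and
$$\Phi(x,r)=\frac r{|B_r|}\int_{B_r(x)}|\nabla u|^2+r^\gamma\Big(1+\frac1{|B_r|}\int_{B_r(x)}|u|^2\Big).$$
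We claim that there are $C,r_0$ such that, for $B=B_r(x)\Subset\Omega$, $r<r_0$ and $F\triangle E\Subset B$,
$$P(E;B)\le P(F;B)+Cr^{n-1}\Phi(x,r).\tag{3}$$

Expand the functional defining $\mathcal C(F,M)$ at $u+v$. By the equation for $u$, its linear part in $v$ is
$$2\int(\chi_F-\chi_E)\big(f\cdot v-(\mathbb C^*_M-\mathbb C_2)\varepsilon(u)\cdot\varepsilon(v)\big).$$
Korn's inequality and $\|v\|_{L^2(B)}\le Cr^{1/2}\|v\|_{H^1(\Omega)}$ give
$$\mathcal C(F,M)-\mathcal C(E,M)\le C\int_B\big(|\nabla u|^2+|f||u|+r|f|^2\big)\le Cr^{n-1}\Phi(x,r).$$

It remains to restore the volume. We may assume $P(E;\Omega)>0$. Choose test fields $X_1,X_2$ with disjoint supports and $\int_E\operatorname{div}X_i=1$. If $r_0$ is small, $B$ misses one of the supports. The corresponding flow gives $|T_tF|=|E|$ for some $|t|\le Cr^n$. By Step 1, it changes compliance and perimeter by $O(r^n)$. Minimality now gives (3).

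The same expansion in the cell problem gives
$$|\mathbb C^*_{M'}-\mathbb C^*_M|\le C\sum_\eta\int_{M\triangle M'}|\nabla U^\eta|^2,$$
where $\eta$ runs over a basis of symmetric matrices. The compliance is Lipschitz in $\mathbb C_M^*$. So (3) also holds for $M$, with $u$ replaced by the family $(U^\eta)_\eta$ and with $f=0$.

Steps 3 and 4 use only (3) and the state equation. They therefore apply to both sets, and we write them for $E$.

### Step 3. Decay at flat points

Suppose $\Phi_k=\Phi(x_k,r_k)\to0$, which forces $r_k\to0$. By (3), the sets $E_k=(E-x_k)/r_k$ minimize perimeter in $B_1$ up to an error $C\Phi_k$. Comparison with $E_k\cup B_\rho$, $\rho<1$, bounds their perimeters. By the usual cut-and-paste argument, a subsequence converges in $L^1(B_1)$ to a perimeter minimizer $G$.

Let
$$h(x,r)=\inf_Hr^{-n}|(E\triangle H)\cap B_r(x)|,$$
the infimum being over all half-spaces. Call a ball as in (3) *good* if $h(x,r)<\delta_0$ and $\Phi(x,r)<\delta_1$.

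**Claim.** There are $\theta\in(0,1/4)$ and $\delta_1>0$ such that, if $B_r(x)$ is good, then $B_{\theta r}(x)$ is good and $\Phi(x,\theta r)\le\frac12\Phi(x,r)$.

Fix $\theta$, to be chosen below. If no $\delta_1$ works, there are counterexamples with $\Phi_k\to0$. Their limit $G$ satisfies the hypothesis of (F1). Let $\bar u_k$ be the mean of $u$ on $B_{r_k}(x_k)$, and put
$$v_k(z)=\frac{u(x_k+r_kz)-\bar u_k}{\sqrt{r_k\Phi_k}}.$$
The mean of $|\nabla v_k|^2$ on $B_1$ is at most $1$, and
$$\|\operatorname{div}(\mathbb A_{E_k}\varepsilon(v_k))\|_{L^2(B_1)}\le Cr_k^{(1+\gamma)/2}\to0.$$
A subsequence converges weakly in $H^1$ to a solution $v$ of $\operatorname{div}(\mathbb A_G\varepsilon(v))=0$. Testing with $\zeta^2(v_k-v)$, for a cutoff $\zeta$, and using Korn's inequality shows that the convergence is strong in $H^1_{\rm loc}$.

By (F1) and (F3), $|\nabla v|\le C$ on $B_{1/4}$. The mean of $|u|^2$ on $B_{\theta r_k}(x_k)$ is at most $2|\bar u_k|^2+C_\theta r_k\Phi_k$. Consequently
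$$\limsup_k\frac{\Phi(x_k,\theta r_k)}{\Phi_k}\le C\theta+2\theta^\gamma,\qquad\limsup_kh(x_k,\theta r_k)\le C\theta,$$
with $C$ independent of $\theta$. For small $\theta$ this is a contradiction, which proves the claim.

The set $\mathcal G$ of centers of good balls is open. Iterating the claim gives $\Phi(x,r)\le Cr^{2\alpha}$ locally uniformly on $\mathcal G$, for some $\alpha\in(0,1/2)$. By (3), the result (F2) applies in $\mathcal G$.

### Step 4. The singular set

Let $Z_0$ be the set of points at which
$$\lim_{r\to0}r^{1-n}\int_{B_r(x)}|\nabla u|^2=0\tag{4}$$
fails. At such a point Hölder's inequality gives $\limsup_{r\to0} r^{p/2-n}\int_{B_r(x)}|\nabla u|^p>0$. Since $|\nabla u|^p$ is locally integrable, the standard density theorem gives $\mathcal H^{n-p/2}(Z_0)=0$.

If (4) holds at $x$, Poincaré's inequality on dyadic balls shows that the means of $|u|^2$ stay bounded. Hence $\Phi(x,r)\to0$.

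Let $n\le7$. Then any blow-up $G$ at such a point is smooth. So $B_{\rho r_k}(x)$ is good for a small $\rho$ and large $k$. We record the consequence:
$$\text{if }n\le7,\text{ every boundary point satisfying (4) is regular.}\tag{5}$$

Now let $n\ge8$ and $s>n-8$. There is $\delta_2>0$ such that, whenever $\Phi(x,r)<\delta_2$, the set $B_{r/2}(x)\setminus\mathcal G$ is covered by finitely many balls whose radii $\rho_i$ satisfy $\sum(4\rho_i)^s\le r^s/2$.

To see this, take counterexamples with $\Phi_k\to0$ and rescaled limit $G$. Cover the singular set of $G$ in $\overline B_{1/2}$ by finitely many open balls with $\sum(4\rho_i)^s\le1/2$. At all points of the remaining compact set, $G$ is $\delta_0/2$-flat at one common scale. For large $k$ the corresponding points lie in $\mathcal G$, a contradiction.

For $j\ge1$ let $Z_j$ be the set of $x\notin\mathcal G$ with $\Phi(x,r)<\delta_2$ for all $r\le1/j$. A covering ball of radius $\rho_i$ that meets $Z_j$ lies in a ball of radius $2\rho_i$ centered on $Z_j$. We can therefore iterate the covering, and each iteration halves the sum of the $s$-th powers of the radii. Thus $\mathcal H^s(Z_j)=0$.

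The singular set therefore has dimension at most $\max(n-p/2,\,n-8)=n-1-\delta$, with $\delta=p/2-1$. By (F3), the state is piecewise $C^{1,\alpha'}$ near the regular part.

### Step 5. The curvature equations

Let $j(X)$ be the derivative of the cost along $T_tE$ at $t=0$. It is linear in $X$. If $|E|<V$, then $j=0$. If $|E|=V$, then $j(X)\ge0$ whenever $\int_E\operatorname{div}X<0$. In both cases
$$j(X)+\lambda\int_E\operatorname{div}X=0,\qquad\lambda\ge0,\quad\lambda(V-|E|)=0.$$

Write $\varepsilon=\varepsilon(u)$ and $\sigma=\mathbb A_E\varepsilon$. Let $\mathsf T=(\sigma\cdot\varepsilon)I-2\nabla u^{\top}\sigma$ be the Eshelby tensor. By Step 1,
$$\frac d{dt}\Big|_{0}\mathcal C(T_tE,M)=2\int_E\big((\nabla f\,X)\cdot u+f\cdot u\operatorname{div}X\big)-\int_\Omega\mathsf T\cdot\nabla X.$$
In each phase, $\operatorname{div}\mathsf T=2\chi_E\nabla u^\top f$. Across $\Gamma_E$ the traction $\sigma\nu$ is continuous, and $\nabla u^+-\nabla u^-$ has the form $a\otimes\nu$. Hence
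$$(\mathsf T^+-\mathsf T^-)\nu=\big(\sigma^+\!\cdot\varepsilon^+-\sigma^-\!\cdot\varepsilon^--(\sigma^++\sigma^-)\cdot(\varepsilon^+-\varepsilon^-)\big)\nu=\big((\mathbb C_M^*-\mathbb C_2)\varepsilon^+\!\cdot\varepsilon^-\big)\nu.$$
For $X$ supported off $\Sigma_E$, integration by parts turns the derivative of the compliance into
$$\int_{\Gamma_E}\big(2f\cdot u-(\mathbb C_M^*-\mathbb C_2)\varepsilon^+\cdot\varepsilon^-\big)X\cdot\nu.$$
Adding the first variation of the perimeter proves (1).

The same computation applies in the cell. There $\nabla w^\eta$ may be replaced by $\nabla U^\eta$ in $\mathsf T$, because the cell stress is orthogonal to $\nabla(\eta X)$. For $X$ supported off $\Sigma_M$ we obtain
$$\dot{\mathbb C}^*\eta\cdot\eta=\int_{\Gamma_M}\mathbb C_1\varepsilon(U^\eta)^+\cdot\varepsilon(U^\eta)^-\,X\cdot\nu .$$
The derivative of the compliance is $-\int_E\dot{\mathbb C}^*\varepsilon(u)\cdot\varepsilon(u)$. The multiplier $\mu$ is obtained as $\lambda$ was, and (2) follows in the weak sense.

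The right side of (2) is Hölder continuous, so $\Gamma_M$ is $C^{2,\alpha'}$. Alternating (F3) with Schauder estimates for the mean curvature equation gives $C^\infty$ regularity. The same applies to $\Gamma_E$ if $f$ is smooth. ∎

## 4. Proof of Theorems 2 and 3

**Theorem 3 implies Theorem 2.** The cell coefficients $(1+\chi_M)\mathbb C_1$ lie between $\mathbb C_1$ and $2\mathbb C_1$. So each $U^\eta$ satisfies (4) everywhere, and (5) gives $\Sigma_M=\emptyset$.

Suppose that $\frac12\mathbb C_2\le\mathbb C_M^*\le2\mathbb C_2$. Diagonalize the two quadratic forms simultaneously, and let $\mathbb C$ have the smaller entry in each diagonal position. Then $\mathbb C\le\mathbb A_E\le2\mathbb C$, and the same argument gives $\Sigma_E=\emptyset$. ∎

For Theorem 3 we use a weighted Neumann series, in the tradition of Cordes and Koshelev [K]. Give the symmetric $2\times2$ matrices the inner product $\mathbb C\eta\cdot\eta'$. Let $Q$ be the Fourier multiplier whose symbol at $\xi$ is the orthogonal projection onto $\{a\odot\xi:a\in\mathbb R^2\}$. Here $\odot$ is the symmetrized tensor product.

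**Proposition 4.** *For every $\mathbb C$ there are linear coordinates in which $\|Q\|_{L^2(w)\to L^2(w)}<3$ for one of the two weights $w=|x|^{-1}$ and $w=|x_1x_2|^{-1/2}$.*

The proof is in Section 5.

**Proof of the decay in Theorem 3.** Take $x=0$ and extend $\mathbb A$ by $\mathbb C$. Write $\mathbb A=\frac32\mathbb C(I+\mathbb B)$. Then $\|\mathbb B(x)\|\le\frac13$ in the chosen inner product.

Let $v=\zeta u$, where $\zeta\in C_c^\infty(O)$ equals $1$ near $0$. Then
$$\operatorname{div}(\mathbb A\varepsilon(v))=\operatorname{div}(\mathbb A(u\odot\nabla\zeta))+g_0,$$
where $g_0\in L^2$ has compact support and mean zero. Such a $g_0$ is the divergence of a compactly supported $H^1$ field. So the right side equals $\operatorname{div}G$ with $G\in L^6$ compactly supported. Since $w\in L^{3/2}_{\rm loc}$, we have $G\in L^2\cap L^2(w)$.

Solve $\frac32\operatorname{div}(\mathbb C\varepsilon(v_0))=\operatorname{div}G$ by Fourier transform. By (F4), $\varepsilon(v_0)\in L^2\cap L^2(w)$. The equation for $v$ becomes
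$$\varepsilon(v)+Q\mathbb B\,\varepsilon(v)=\varepsilon(v_0).$$
The operator $Q\mathbb B$ is a strict contraction on both $L^2$ and $L^2(w)$. The Neumann series gives $\varepsilon(v)\in L^2(w)$, and (F4) gives $\nabla v\in L^2(w)$. Since $w\ge c/|x|$,
$$r^{-1}\int_{B_r}|\nabla u|^2\le C\int_{B_r}|\nabla v|^2w\to0 .$$

**Failure above $169/64$.** Let $\Psi=r^{3/2}e^{2i\theta}=z^{7/4}\bar z^{-1/4}$, and put
$$u=(-\partial_2,\partial_1)\operatorname{Re}\Psi,\qquad\sigma=-\operatorname{cof}\nabla^2\operatorname{Im}\Psi.$$
Then $\operatorname{div}\sigma=0$, $\operatorname{tr}\varepsilon(u)=0$, and $\int_{B_r}|\nabla u|^2=cr$ with $c>0$.

Identify a trace-free symmetric matrix $S$ with $S_{11}+iS_{12}$. Put $P_1=\bar\partial^2\Psi$ and $P_2=\bar\partial^2\bar\Psi$. Then
$$\varepsilon(u)=i(P_2+P_1),\quad\operatorname{dev}\sigma=i(P_2-P_1),\quad|P_1|=\tfrac5{16}r^{-1/2},\quad|P_2|=\tfrac{21}{16}r^{-1/2}.$$

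Fix $\beta\in(5/21,1)$. Let $\mathbb C$ be the identity on trace-free matrices and a large multiple of the identity on multiples of $I$. The fields $\tilde\sigma=\mathbb C^{-1/2}\sigma$ and $\tilde\varepsilon=\mathbb C^{1/2}\varepsilon(u)$ then satisfy $|\tilde\sigma-\tilde\varepsilon|\le\beta|\tilde\sigma+\tilde\varepsilon|$ pointwise. So $\tilde\sigma-\tilde\varepsilon=\mathbb D(\tilde\sigma+\tilde\varepsilon)$, where $\mathbb D(x)$ is a measurable multiple of a reflection with $\|\mathbb D\|\le\beta$.

It follows that $\sigma=\mathbb A\varepsilon(u)$ for $\mathbb A=\mathbb C^{1/2}(I-\mathbb D)^{-1}(I+\mathbb D)\mathbb C^{1/2}$. This tensor lies between $\frac{1-\beta}{1+\beta}\mathbb C$ and $\frac{1+\beta}{1-\beta}\mathbb C$. The ratio of these bounds tends to $169/64$ as $\beta\downarrow5/21$. ∎

## 5. Proof of Proposition 4

### 5.1 Preliminaries

**Projections.** A bounded idempotent $T\ne0,I$ on a Hilbert space has the block form $\begin{pmatrix}I&X\\0&0\end{pmatrix}$ with respect to its range and the orthogonal complement. With $x=\|X\|$, this gives
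$$\|T\|=\|I-T\|=\sqrt{1+x^2},\qquad\|2T-I\|=x+\sqrt{1+x^2},\qquad x^2\le\tfrac12\|T-T^*\|_{\rm HS}^2.\tag{6}$$

Put $\Pi=I-Q$. By duality we may work in $L^2(1/w)$. By (6), it suffices to prove there that $\|\Pi\|<3$, or equivalently that $\|2\Pi-I\|<3+\sqrt8$.

**Normal form** (compare Olver [O]). The symbol $\Pi(\xi)$ projects onto the line spanned by $p(\xi)=\mathbb C^{-1}(\xi^\perp\otimes\xi^\perp)$. This vector is an invertible linear function of $\xi\otimes\xi$.

Pull the inner product back by that function, and diagonalize it simultaneously with the Lorentz form $\det$. The maps $S\mapsto gSg^\top$, $g\in SL_2(\mathbb R)$, form the identity component of the Lorentz group. Hence, after a linear change of $\xi$, in a suitable orthonormal basis and up to a factor,
$$p(\xi)=\big(a_1(\xi_1^2+\xi_2^2),\ a_2(\xi_1^2-\xi_2^2),\ 2a_3\xi_1\xi_2\big),\qquad a_i>0,\quad a_1^2+a_2^2=1,\quad a_2\le a_3.$$
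Put $k=(a_1^2+a_3^2)^{1/2}\ge1$. We use the radial weight for $k\le4$ and the product weight for $k\ge4$.

**Mellin transform.** Let $\mathcal Y$ be a normalized spherical harmonic of degree $l$ in $\mathbb R^d$. For $d=1$ this means a multiple of $1$ ($l=0$) or of $\operatorname{sgn}$ ($l=1$). The inverse Fourier transform of $|\xi|^{-s}\mathcal Y$ is
$$c_d\,i^l2^{-s}\,\frac{\Gamma((l+d-s)/2)}{\Gamma((l+s)/2)}\,|x|^{s-d}\mathcal Y$$
(see [SW, Chapter IV]). Suppose $\hat F(\xi)=\mathcal Y(\xi/|\xi|)\int\psi(t)|\xi|^{-d/4+it}dt$. The Mellin–Plancherel theorem gives
$$\int|x|^{d/2}|F|^2=c_d'\int\omega_{d,l}(t)|\psi(t)|^2dt,\qquad\omega_{d,l}(t)=\left|\frac{\Gamma((l+3d/4+it)/2)}{\Gamma((l+d/4+it)/2)}\right|^2.\tag{7}$$

### 5.2 The case $k\le4$

We work in $L^2(|x|)$ and put $R=2\Pi-I$. For $\xi=(\cos\theta,\sin\theta)$ and $\vartheta=2\theta$ we have $p=(a_1,a_2\cos\vartheta,a_3\sin\vartheta)$. Thus
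$$|p|^2=\cos^2\vartheta+k^2\sin^2\vartheta,\qquad|p\times p_\vartheta|^2=a_3^2\cos^2\vartheta+a_2^2k^2\sin^2\vartheta\le k^2.$$
Therefore $\|R'(\theta)\|=4|p\times p_\vartheta|/|p|^2\le4k/(\cos^2\vartheta+k^2\sin^2\vartheta)$, and
$$\sup\|R'\|\le4k\le16,\qquad\frac1{2\pi}\int_0^{2\pi}\|R'\|^2\le8(k+k^{-1})\le34.\tag{8}$$

Fix $t$ and write $\omega_l=\omega_{2,|l|}(t)$. By (7), we must bound multiplication by $R(\theta)$ on functions $\psi=\sum\psi_le^{il\theta}$ with squared norm $\sum\omega_l|\psi_l|^2$. Since $R$ is $\pi$-periodic, even and odd $l$ can be treated separately.

Let $y=t^2+\frac14$. For $l\ge0$, the functional equation of $\Gamma$ gives
$$\frac{\omega_{l+2}^2}{\omega_l^2}=\left(\frac{(l+\frac32)^2+t^2}{(l+\frac12)^2+t^2}\right)^2=\frac{(l+2)^2+m_l}{l^2+m_l},\qquad m_l=y-\frac y{(l+1)^2+y}.$$
Here $\frac1{20}\le m_0\le m_l\le y$. Along each parity class, $\rho_l=\omega_l^2/(l^2+m_0)$ is therefore nonincreasing, and $\omega_l^2/(l^2+y)$ is nondecreasing. Also $\rho_0=\rho_2$. So within each class $\rho_l$ varies by a factor of at most
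$$\frac{1+y}{1+m_0}=1+\frac y{y^2+y+1}\le\frac43.\tag{9}$$

Let $\|\psi\|_*^2=\sum(l^2+m_0)|\psi_l|^2$, and use normalized measure on the circle. Since $R(\theta)$ is orthogonal, $\|R\psi\|_*\le\|\psi\|_*+\|R'\psi\|_2$. On odd modes, (8) gives $\|R'\psi\|_2\le16\|\psi\|_*$. On even modes it gives
$$\|R'\psi\|_2\le\sqrt{34}\,|\psi_0|+16\|\psi-\psi_0\|_2\le(34\cdot20+64)^{1/2}\|\psi\|_*.$$
So $R$ has norm at most $1+\sqrt{744}$ for $\|\cdot\|_*$, and norm $1$ in $L^2$. Interpolating halfway and using (9), we obtain
$$\|R\|^2_{L^2(|x|)}\le\sqrt{4/3}\,(1+\sqrt{744})<33<(3+\sqrt8)^2.$$

### 5.3 The case $k\ge4$

We work in $L^2(|x_1x_2|^{1/2})$. This weight is invariant under $(x_1,x_2)\mapsto(bx_1,x_2/b)$, which is why the bound stays uniform as $k\to\infty$.

**The symbol.** Write $k=\cosh L$. On the positive quadrant put $z=\log(\xi_1/\xi_2)$. Then $p$ is parallel to $(a_1\cosh z,a_2\sinh z,a_3)$, whose squared length is $\cosh(z+L)\cosh(z-L)$. Put
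$$\mathsf t_\pm=\tanh(z\pm L),\qquad\mathsf s_\pm=\operatorname{sech}(z\pm L),$$
$$b_1=a_1^2\tanh L,\qquad b_2=a_2^2\coth L,\qquad b=b_1+b_2\le\coth L.$$
The entries of $\Pi=p\otimes p/|p|^2$ are, for $i=1,2$,
$$\Pi_{ii}=a_i^2-\tfrac{b_i}2(\mathsf t_+-\mathsf t_-),\qquad\Pi_{33}=\tfrac b2(\mathsf t_+-\mathsf t_-),\qquad\Pi_{12}=\tfrac{\sqrt{b_1b_2}}2(\mathsf t_++\mathsf t_-),$$
$$\Pi_{13}=\tfrac{\sqrt{b_1b}}2(\mathsf s_-+\mathsf s_+),\qquad\Pi_{23}=\tfrac{\sqrt{b_2b}}2(\mathsf s_--\mathsf s_+).$$

Let $\ell=2L/\sinh2L$. We have $\mathsf t_\pm'\ge0$ and $|\mathsf s_\pm'|\le\mathsf s_\pm$. The integrals over $z\in\mathbb R$ are
$$\int\mathsf t_\pm'^2=\tfrac43,\qquad\int\mathsf s_\pm'^2=\tfrac23,\qquad\int\mathsf s_\pm^2=2,\qquad\int\mathsf s_+\mathsf s_-=2\ell.$$
It follows that
$$\begin{gathered}\sum_{i,j\le2}\int\Pi_{ij}'^2\le\tfrac23b^2,\qquad\int\Pi_{33}'^2\le\tfrac23b^2,\\ \sum_{i\le2}\int\Pi_{i3}'^2\le(\tfrac13+\ell)b^2,\qquad\sum_{i\le2}\int\Pi_{i3}^2\le(1+\ell)b^2.\end{gathered}\tag{10}$$

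**Reduction to a Hilbert–Schmidt norm.** The entries $\Pi_{13},\Pi_{23}$ are odd in each of $\xi_1,\xi_2$. The entries $\Pi_{11},\Pi_{12},\Pi_{22},\Pi_{33}$ are even in each. So the space splits into four orthogonal invariant subspaces. In each of them, the parities of the three components in $\xi_1$ form a pattern $\epsilon$, and those in $\xi_2$ form a pattern $\epsilon'$. Each pattern is $(0,0,1)$ or $(1,1,0)$, where $0$ means even.

Put $W_0=\omega_{1,0}^2$ and $W_1=\omega_{1,1}^2$. Apply (7) in both variables, with Mellin variables $(\tau+t,\tau-t)$. Multiplication by a function of $z$ preserves $\tau$ and acts by convolution in $t$. For fixed $\tau$, component $i$ carries the weight
$$w_i(t)=\big(W_{\epsilon_i}(t+\tau)\,W_{\epsilon'_i}(t-\tau)\big)^{1/2}.$$

Let $T$ be the operator induced by $\Pi$ for this $\tau$, conjugated to unweighted $L^2(\mathbb R;\mathbb C^3)$. By (F4), it is a bounded idempotent for a.e. $\tau$. With $\hat\Pi(s)=\int\Pi(z)e^{-isz}dz$, the kernel of $T-T^*$ is
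$$\frac1{2\pi}\hat\Pi_{ij}(t-t')\,(r^{1/2}-r^{-1/2}),\qquad r=\frac{w_i(t)}{w_j(t')}.$$
Dirac masses and poles of $\hat\Pi_{ij}$ at $0$ occur only for entries with $w_i=w_j$. There the last factor vanishes at $t=t'$ and removes them.

Put $\phi(r)=r+r^{-1}-2$ and, for $i,j\in\{0,1\}$,
$$\Lambda_{ij}(s)=\frac1{2\pi}\int_{\mathbb R}\phi\Big(\frac{W_i(t+s)}{W_j(t)}\Big)dt.$$
Since $\phi(\sqrt{r_1r_2})\le\frac12(\phi(r_1)+\phi(r_2))$, formula (6) gives, uniformly in $\tau$,
$$\|T\|^2-1\le\max_\epsilon\ \frac12\sum_{i,j=1}^3\int|\hat\Pi_{ij}(s)|^2\Lambda_{\epsilon_i\epsilon_j}(s)\frac{ds}{2\pi}.\tag{11}$$

**Lemma 5.** *For all real $s$,*
$$\Lambda_{00}(s)\le7.1s^2,\qquad\Lambda_{11}(s)\le s^2,\qquad\Lambda_{01}(s)=\Lambda_{10}(s)\le4.05s^2+2.32.$$

By the lemma, Plancherel's theorem and (10), the right side of (11) is at most
$$b^2\Big[\tfrac{7.1+1}2\cdot\tfrac23+4.05(\tfrac13+\ell)+2.32(1+\ell)\Big]=6.37\,b^2(1+\ell).$$
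For $\cosh L\ge4$ we have $b^2\le16/15$ and $\ell\le2\operatorname{arcosh}(4)/(8\sqrt{15})<0.134$. Hence $\|T\|^2-1<7.71$, and so $\|\Pi\|<3$. This proves Proposition 4, given the lemma.

### 5.4 Proof of Lemma 5

**Rational comparison functions.** Write $W\prec\tilde W$ if both $W$ and $\tilde W/W$ are nondecreasing functions of $|t|$. In that case
$$\phi\big(W(t)/W(t')\big)\le\phi\big(\tilde W(t)/\tilde W(t')\big)\quad\text{for all }t,t'.$$
We claim that
$$W_0\prec\tilde W_0:=\frac{(t^2+\frac1{16})^2(t^2+\frac{81}{16})}{(t^2+\frac9{16})^2},\qquad W_1\prec\tilde W_1:=1+t^2.\tag{12}$$

Let $y=t^2$. By the product formula for $\Gamma$, the functions $W_0$ and $W_1$ are constant multiples of $G_{1/4}$ and $G_{5/4}$, where
$$G_a(y)=\prod_{j\ge0}\left(\frac{1+y/(a+2j)^2}{1+y/(a+2j+\frac12)^2}\right)^2.$$
Put $g(x)=2x/(y+x^2)^2$. Then
$$(\log G_a)'(y)=2\sum_{j\ge0}\int_{a+2j}^{a+2j+1/2}g>0,\qquad\int_a^\infty g=\frac1{y+a^2}.$$
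The function $x^3g(x)$ is nondecreasing, and $g(x)/x$ is decreasing.

For $a\ge9/4$ we have $\int_a^{a+1/2}g\le\int_{a+1/2}^{a+2}g$. By the first monotonicity it suffices to check this for $g=x^{-3}$. There it reads
$$(1-\varrho)^{-2}+(1+3\varrho)^{-2}\le2,\qquad\varrho=\frac1{2a+1}\in\Big[0,\frac2{11}\Big].$$
The left side is convex, and the inequality holds at both endpoints. Summing over $j$ gives $(\log G_a)'\le1/(y+a^2)$ for $a\ge9/4$. Splitting off the first factor of $G_{1/4}$ now proves the first part of (12).

The two monotonicity properties also give
$$\int_1^{5/4}g\ge\frac38\int_{5/4}^{7/4}g,\qquad\int_{7/4}^{13/4}g\ge\frac{125}{169}\int_{5/4}^{7/4}g.$$
The two fractions sum to more than $1$. Hence
$$(\log G_{5/4})'\le2\int_{5/4}^{7/4}g+\int_{13/4}^\infty g\le\int_1^\infty g=\frac1{y+1},$$
which proves the second part of (12).

**The bounds on $\Lambda_{00}$ and $\Lambda_{11}$.** By (12) and a translation in one term of the integral,
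$$\Lambda_{ii}(s)\le\frac1{2\pi}\int\frac{\tilde W_i(t+s)+\tilde W_i(t-s)-2\tilde W_i(t)}{\tilde W_i(t)}dt.$$
The translation is allowed because $\tilde W_i(t)/\tilde W_i(t+s)\to1$ at infinity. For $i=1$ the right side equals $s^2$.

For $i=0$, partial fractions give
$$\tilde W_0(t)=t^2+\tfrac{65}{16}-\frac{17/4}{t^2+\frac9{16}}+\frac{9/8}{(t^2+\frac9{16})^2}=t^2+\tfrac{65}{16}-\int_0^\infty(\tfrac{13}3-z)e^{-3z/4}\cos(tz)\,dz,$$
$$\frac1{\tilde W_0(t)}=\frac{0.05}{(t^2+\frac1{16})^2}+\frac{0.19}{t^2+\frac1{16}}+\frac{0.81}{t^2+\frac{81}{16}}.$$
These decimals are exact. For $z\ge0$ we get
$$K(z):=\frac1\pi\int\frac{\cos(tz)}{\tilde W_0(t)}dt=(2.36+0.4z)e^{-z/4}+0.36e^{-9z/4}.$$
Therefore
$$\Lambda_{00}(s)\le2.72s^2+\int_0^\infty(\tfrac{13}3-z)e^{-3z/4}K(z)(1-\cos sz)\,dz.$$
The factor in front of $1-\cos sz$ is at most
$$(10.23-0.62z-0.4z^2)e^{-z}+1.56e^{-3z}.$$

Put $x=s^2/(1+s^2)$, so that $x=s^2(1-x)$. For $j=0,1,2$, the integrals $\int_0^\infty z^je^{-z}(1-\cos sz)dz$ equal
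$$x,\qquad3x-2x^2,\qquad12x-18x^2+8x^3.$$
The $e^{-z}$ term thus contributes
$$3.57x+8.44x^2-3.2x^3\le s^2(1-x)(3.57+8.44x)\le\frac{12.01^2}{4\cdot8.44}s^2\le4.28s^2.$$
The $e^{-3z}$ term contributes at most $1.56s^2/27\le0.06s^2$. In total, $\Lambda_{00}(s)\le7.06s^2$.

**The bound on $\Lambda_{01}$.** The substitution $t\mapsto-t-s$ gives $\Lambda_{01}=\Lambda_{10}$. Expanding $\phi$ then gives
$$\Lambda_{01}(s)=\frac{\Lambda_{00}(s)+\Lambda_{11}(s)}2+\frac1{2\pi}\int(W_1-W_0)(t+s)\Big(\frac1{W_0}-\frac1{W_1}\Big)(t)\,dt.\tag{13}$$
With $c=\cosh\pi t$, the reflection formula for $\Gamma$ yields
$$D(t):=\frac{W_1(t)}{W_0(t)}-1=\Big(\frac{c+2^{-1/2}}{c-2^{-1/2}}\Big)^2-1=\frac{2\sqrt2\,c}{(c-2^{-1/2})^2}.$$
We have $(c-2^{-1/2})^2\ge(2-\sqrt2)c(c-1)$ and $c-1\ge\pi^2t^2/2$. Since $(2-\sqrt2)\pi^2>4\sqrt2$, it follows that $D(t)\le t^{-2}$. By (12),
$$0\le W_1-W_0=W_1\frac D{1+D}\le\frac{W_1}{1+t^2}\le W_1(0),\qquad0\le\frac1{W_0}-\frac1{W_1}=\frac D{W_1}\le\frac D{W_1(0)}.$$
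So the last term in (13) is at most $\frac1{2\pi}\int D$.

The classical integral $\int_{\mathbb R}(\cosh x-\cos\theta)^{-1}dx=2(\pi-\theta)/\sin\theta$ and its derivative in $\theta$ give
$$\int_{\mathbb R}\frac{\cosh x\,dx}{(\cosh x-\cos\theta)^2}=\frac{2(\pi-\theta)}{\sin^3\theta}+\frac{2\cos\theta}{\sin^2\theta}.$$
Taking $\theta=\pi/4$, we find $\frac1{2\pi}\int D=(6\pi+4)/\pi^2<2.32$. This proves the lemma, and completes the proofs of Theorems 2 and 3. ∎

## References

[AS] S. Almi, U. Stefanelli, *Phase-field topology optimization with periodic microstructure*, arXiv preprint, July 2023.

[AB] L. Ambrosio, G. Buttazzo, *An optimal design problem with perimeter penalization*, Calc. Var. PDE 1 (1993), 55–69.

[AR] A. Arroyo-Rabasa, *Regularity for free interface variational problems in a general class of gradients*, arXiv:1603.00940.

[BGHR] L. Blank, H. Garcke, C. Hecht, C. Rupprecht, *Sharp interface limit for a phase field model in structural optimization*, arXiv:1409.7586.

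[CF] R. Coifman, C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.

[DF] G. De Philippis, A. Figalli, *A note on the dimension of the singular set in free interface problems*, arXiv:1405.7827.

[EF] L. Esposito, N. Fusco, *A remark on a free interface problem with volume constraint*, J. Convex Anal. 18 (2011).

[FJ] N. Fusco, V. Julin, *On the regularity of critical and minimal sets of a free interface problem*, arXiv:1309.6810.

[K] A. Koshelev, *Regularity Problem for Quasilinear Elliptic and Parabolic Systems*, Lecture Notes in Math. 1614, Springer, 1995.

[L] F.-H. Lin, *Variational problems with free interfaces*, Calc. Var. PDE 1 (1993), 149–168.

[LL] L. Lamberti, A. Lemenant, *Quantitative regularity properties for the optimal design problem*, preprint, 2025.

[LN] Y. Y. Li, L. Nirenberg, *Estimates for elliptic systems from composite material*, Comm. Pure Appl. Math. 56 (2003), 892–925.

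[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[O] P. J. Olver, *Canonical elastic moduli*, J. Elasticity 19 (1988), 189–212.

[PS] L. C. Piccinini, S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa 26 (1972), 391–402.

[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

[T] I. Tamanini, *Boundaries of Caccioppoli sets with Hölder-continuous normal vector*, J. Reine Angew. Math. 334 (1982), 27–39.
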